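# Residue formulas for all geometric subsets of Hilbert schemes of points, and the failure of the curvilinear formula at nine points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an iterated residue formula for tautological integrals over every irreducible closed geometric subset of the Hilbert scheme of points on a smooth projective variety. There is no hypothesis on the local algebras, and the kernel is independent of the variety and its dimension. We then compare it with Bérczi's curvilinear formula for the main component. On each variety of dimension at least three, that formula, suitably normalised, holds for at most eight points and fails for every larger number.

## 1. Introduction

Let $X$ be a connected smooth complex projective variety of dimension $n\ge1$. Let $F$ be a vector bundle on $X$, with tautological bundle $F^{[k]}$ on $\operatorname{Hilb}^k(X)$. For local algebras $A_1,\dots,A_s$ of total length $k$, the *geometric subset* $\operatorname{Hilb}^{A_1,\dots,A_s}(X)$ is the closure of the locus of subschemes isomorphic to $\operatorname{Spec}\prod A_a$. The problem is to integrate over it a polynomial $\Phi(F^{[k]})$ in the Chern classes.

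**Previous results.**

- Rennemo [R] proved that these integrals are universal polynomials in the Chern numbers of $(X,F)$. His proof does not determine the polynomials.
- For $s=1$, residue formulas come from the work of Bérczi–Szenes [BS1], Kazarian [K] and Bérczi [B1].
- For $s>1$, Bérczi [B3, Theorem 1.2] states a sum over set partitions in which each block is replaced by one local algebra, its "curvilinear sum". The argument assumes that the tuple is curvilinear and regular. It also uses a local model that is treated only when all $A_a$ have the same length; the formula without this model is conjectured in [B3, §8]. The case of the main component $\operatorname{GHilb}^k(X)$, where all $A_a=\mathbb C$, is the main theorem of [B2], which builds on [BS2].
- Bérczi–Minddal [BM] extend Kazarian's model to nested Hilbert schemes. Their residue formula concerns virtual classes on a punctual locus.

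**What is new.** Theorem A is an unconditional formula for all $s$, all $n$, and arbitrary algebras or irreducible families of algebras. Its kernel is built from the non-local algebra $\prod A_a$ itself. The sum over partitions comes from a factorisation of the kernel at its poles (Lemma 1).

Theorem B shows that a new kernel is necessary. The formula of [B2, B3] is false in general, even for the main component, and we find the exact threshold in every dimension $n\ge3$.

The use of structure constants and towers of projective bundles follows [BS1, K]; see also [BM]. The reduction to toric varieties through universality follows [EGL].

## 2. Statements

### Types

A *type* is the set $Q$ of isomorphism classes of algebras in an irreducible constructible subset of a punctual Hilbert scheme. We require this subset to be closed under isomorphism and to have constant Hilbert function $h(j)=\dim\mathfrak m^j/\mathfrak m^{j+1}$. A single local algebra is a type.

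Let $\mathbf Q=(Q_1,\dots,Q_s)$ be types of lengths $k_a$, any two of them equal or disjoint. Put $k=\sum k_a$ and $m=k-1$. Let $\operatorname{Hilb}^{\mathbf Q}(X)$ be the reduced closure of the locus of subschemes $\operatorname{Spec}\prod A_a$ with $A_a\in Q_a$. Every irreducible closed geometric subset in Rennemo's sense has this form: apply [R, §2.4] and shrink the families. Let $\sigma(\mathbf Q)$ be the number of permutations of $[s]=\{1,\dots,s\}$ preserving $\mathbf Q$.

An algebra with a complete flag of ideals has *type $\mathbf Q$* if it can be written as $A_1\times\dots\times A_s$, with $A_a\in Q_a$, so that the flag contains all the ideals
$$0\times\dots\times0\times\mathfrak m_a^j\times A_{a+1}\times\dots\times A_s\qquad(j\ge0).$$
Every complete flag of subspaces refining this chain consists of ideals.

Divide $\{0,\dots,m\}$ into consecutive intervals $J_1,\dots,J_s$ of sizes $k_1,\dots,k_s$. Divide $J_a$ into consecutive *levels* of sizes $h_a(0)=1,h_a(1),\dots$. For $\emptyset\ne\beta\subset[s]$ put
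$$J_\beta=\bigcup_{a\in\beta}J_a,\qquad J'_\beta=J_\beta\setminus\{\min J_\beta\}.$$

### The kernel

Let $E$ have basis $e_1,\dots,e_m$, and put $I_l=\langle e_l,\dots,e_m\rangle$. Let $W$ be the vector space of commutative multiplications of the form
$$e_ie_j=\sum_{l\ge j}c_{ij}^le_l\qquad(1\le i\le j\le m).$$
The term $l=j$ is allowed, so these multiplications need not be nilpotent. An associative $c\in W$ defines a unital algebra $A_c=\mathbb C1\oplus E$ with the flag of ideals $A_c=I_0\supset I_1\supset\cdots$.

Let $Y_{\mathbf Q}\subset W$ be the closure of the set of associative $c$ of type $\mathbf Q$. It is irreducible and invariant under the Borel subgroup $\mathsf B\subset GL(E)$ preserving the flag. When the $Q_a$ are single algebras, it is the closure of one $\mathsf B$-orbit.

Let $\mathsf S\subset\mathsf B$ be the diagonal torus, acting on $e_l$ with weight $z_l$. Let $[Y_{\mathbf Q}]\in\mathbb Z[z_1,\dots,z_m]$ be the multidegree, normalised so that $\{c_{ij}^l=0\}$ has multidegree $z_l-z_i-z_j$. Define
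$$V=\prod_{1\le i<j\le m}(z_j-z_i),\qquad \omega=\prod_{\text{levels }\Lambda}\frac1{|\Lambda|!}\prod_{\substack{i<j\\ i,j\in\Lambda}}(z_i-z_j),$$
$$R_{\mathbf Q}=\frac{\omega\,V\,[Y_{\mathbf Q}]}{\prod_{1\le i\le j\le l\le m}(z_l-z_i-z_j)}.$$
Write $R_\beta$ for the kernel of the subtuple $\mathbf Q_\beta=(Q_a)_{a\in\beta}$, in the variables $z_l$, $l\in J'_\beta$, taken in increasing order.

For $m=2$, associativity is the single equation $c_{11}^1c_{12}^2+c_{11}^2c_{22}^2=(c_{12}^2)^2$. One finds
$$R_{(\mathbb C,\mathbb C)}=-\frac1{z_1},\quad R_{(\mathbb C[t]/t^2,\,\mathbb C)}=-\frac{2(z_2-z_1)}{z_2(z_2-2z_1)},\quad R_{(\mathbb C,\mathbb C,\mathbb C)}=\frac{2(z_2-z_1)}{z_1z_2(z_2-2z_1)}.$$
In general $[Y_{\mathbf Q}]$ is computable by elimination and Gröbner degeneration. As with the multidegrees in [BS1, K, B3], we have no closed form for it.

### The formula

Put $p_X(z)=\sum_ic_i(T_X)z^{n-i}$. For a set partition $\pi$ of $[s]$, let $X^\pi$ be the product of one copy of $X$ for each block. Let $F_\beta$ and $p_\beta$ be the pullbacks of $F$ and $p_X$ from the factor $\beta$. Write $F(z)$ for the formal bundle whose Chern roots are those of $F$ plus $z$, and set
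$$F_\pi=\bigoplus_{\beta\in\pi}\Big(F_\beta\oplus\bigoplus_{l\in J'_\beta}F_\beta(z_l)\Big).$$
The symbol $\operatorname{Res}$ takes the coefficient of $z_l^{-1}$ in each variable $z_l$, $l\in\bigcup J'_\beta$. The expansion is in the region $1\ll|z_1|\ll\dots\ll|z_m|$.

**Theorem A.** *For all $\mathbf Q$, $X$, $F$ and $\Phi$,*
$$\sigma(\mathbf Q)\int_{\operatorname{Hilb}^{\mathbf Q}(X)}\Phi(F^{[k]})=\sum_{\pi}\int_{X^\pi}\operatorname{Res}\ \Phi(F_\pi)\prod_{\beta\in\pi}\frac{R_\beta}{\prod_{l\in J'_\beta}p_\beta(z_l)},\tag{1}$$
*where $\pi$ runs over the set partitions of $[s]$.*

For example, let $X$ be a surface, let $L$ be a $(5\delta-1)$-very ample line bundle, and let $A=\mathbb C[x,y]/(x,y)^2$. By [Gö, §5], the number of $\delta$-nodal curves in a general $\mathbb P^\delta\subset|L|$ is the integral of $c_{2\delta}(L^{[3\delta]})$ over $\operatorname{Hilb}^{A,\dots,A}(X)$. The total Chern class is multiplicative. So by (1), this number is the coefficient of $t^\delta$ in $\exp\sum_{q\ge1}a_qt^q/q!$, where
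$$a_q=\int_X\operatorname{Res}\ R_{(A,\dots,A)}\,(1+c_1(L))\prod_{l=1}^{3q-1}\frac{1+c_1(L)+z_l}{p_X(z_l)}\qquad(q\text{ copies of }A).$$

### The curvilinear formula

Let $R_k$ be the kernel of the $k$-tuple $(\mathbb C,\dots,\mathbb C)$, and let $C_k$ be the kernel of the single algebra $\mathbb C[t]/t^k$. Up to sign, $C_k$ is the kernel of [BS1]. Put
$$R_k^{\rm cu}=(-1)^{k-1}(k-1)!\,\frac{C_k}{z_1\cdots z_{k-1}}.$$
The *curvilinear formula* is (1) for $\operatorname{GHilb}^k(X)$ with each $R_\beta$ replaced by $R^{\rm cu}_{|\beta|}$. Up to signs and factorials multiplying its terms, it is the formula of [B2], and the specialisation of [B3, Theorem 1.2] to the main component.

**Theorem B.**

1. *The curvilinear formula holds for all $X,F,\Phi$ if $k\le8$. It also holds if $n=1$, and if $n=2$ and $k\le11$.*
2. *If $k\ge9$ and $n\ge3$, then on every $X$ it fails for some $F$ and $\Phi$. For instance, it fails for $c_1(L^{[9]})^{27}$ when $L$ is an ample line bundle on an abelian threefold.*
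3. *For $k=9$ and $n\ge3$, it cannot be repaired by multiplying its terms by constants depending on $\pi$ and $n$.*

We do not decide whether the curvilinear formula holds for surfaces when $k\ge12$.

## 3. The poles of the kernel

We use the localisation theorem [Br, EG]. For a torus acting on a variety $Z$, the inclusion of the fixed locus induces an isomorphism of equivariant Chow groups over the fraction field of the equivariant Chow ring of a point. If the fixed locus is complete, this defines equivariant integrals over $Z$, compatible with proper pushforward.

For an isolated fixed point $y$, let $\varepsilon_y(Z)$ be the coefficient of $[y]$ in $[Z]$. It depends only on an invariant neighbourhood of $y$, and it is multiplicative in products. Under smooth pullback with nonzero relative tangent weights, it is divided by the product of these weights. By the definition of the multidegree,
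$$R_{\mathbf Q}=\omega V\varepsilon_0(Y_{\mathbf Q}).$$

**Lemma 1.** *For $1\le j\le m$, the kernel $R_{\mathbf Q}$ has at most a simple pole along $z_j=0$, and*
$$(-z_jR_{\mathbf Q})\big|_{z_j=0}=\sum_{\beta:\ \min J_\beta=j}R_\beta\,R_{[s]\setminus\beta}.\tag{2}$$

*Proof.* **Step 1: localisation.** Write $Y=Y_{\mathbf Q}$, and let $\mathsf S'\subset\mathsf S$ be the subtorus fixing $e_j$. The coordinates of $W$ fixed by $\mathsf S'$ are the $c_{jl}^l$ with $l\ge j$. When all other coordinates vanish, the identity $(e_je_j)e_l=e_j(e_je_l)$ gives
$$c_{jl}^l(c_{jl}^l-c_{jj}^j)=0.$$
So $Y^{\mathsf S'}$ consists of the origin and some of the lines $\mathbb Cy_K$. Here $K\subset\{j,\dots,m\}$ contains $j$, and $y_K$ has $c_{jl}^l=1$ for $l\in K$ and all other coordinates zero.

Let $w$ be the product of the weights of the non-fixed coordinates. It is coprime to $z_j$. It is the Euler class of a bundle with an invariant section vanishing exactly on $Y^{\mathsf S'}$. Hence
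$$w\,[Y]=\sum_Ka_K[\mathbb Cy_K]+a_0[0]\quad\text{in }A_*^{\mathsf S}(Y)$$
for some polynomials $a_K,a_0$. Thus $w\,\varepsilon_0(Y)=-\sum a_K/z_j+a_0$, and the pole is at most simple.

Put $Y_1=Y\cap\{c_{jj}^j=1\}$. Restricting the same relation to $Y\cap\{c_{jj}^j\neq0\}=\mathsf S\times^{\mathsf S'}Y_1$ shows that $(a_K/w)|_{z_j=0}=\varepsilon_{y_K}(Y_1)$, computed for $\mathsf S'$. Therefore
$$(-z_j\varepsilon_0(Y))\big|_{z_j=0}=\sum_{y_K\in Y}\varepsilon_{y_K}(Y_1).\tag{3}$$

**Step 2: a product chart at $y_K$.** Split $\{1,\dots,m\}$ into three parts: $K'=\{1,\dots,m\}\setminus K$, $\{j\}$, and $K''=K\setminus\{j\}$.

Let $c',c''$ be associative multiplications of the above triangular form on the coordinate subspaces indexed by $K',K''$. Extend them to $c'\times c''\in W$ by letting $e_j$ act as the identity on the span of $K$, and setting products between $K$ and $K'$ equal to zero. Then $A_{c'\times c''}=A_{c'}\times A_{c''}$.

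Let $G$ be the affine space of maps $g(e_i)=e_i+\sum g_{li}e_l$, where the sum is over those $l>i$ lying in a different part from $i$. The map
$$\mu(g,c',c'')=g\cdot(c'\times c'')$$
is $\mathsf S'$-equivariant and sends $(1,0,0)$ to $y_K$.

Let $\chi_l$ be the character of $A_c$ on $I_l/I_{l+1}$. Among the associative $c$ with $c_{jj}^j=1$, consider the open set $O$ defined by
$$\chi_l(e_j)\ne\chi_{l'}(e_j)\qquad(l\in K,\ l'\in K'\cup\{0\}).$$
It is $\mathsf S'$-invariant and contains $y_K$. We claim that $\mu$ is an isomorphism over $O$, all spaces being taken reduced.

On $O$ there is a unique idempotent $\eta\in A_c$ such that $\chi_l(\eta)=1$ exactly for $l\in K$. By Cayley–Hamilton and the Chinese remainder theorem, it is a polynomial in $e_j$ with coefficients regular on $O$. Its image in $A_c/I_j$ is a nilpotent idempotent, so $\eta\in I_j$. Since $\chi_j(e_j)=1$, we get $\eta\equiv e_j\pmod{I_{j+1}}$.

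The three summands of
$$E=(1-\eta)E\oplus\mathbb C\eta\oplus\eta I_{j+1}$$
have pivot positions $K'$, $\{j\}$ and $K''$. Their unique reduced echelon bases define an element $g\in G$, and the multiplication in these bases defines $c',c''$. This is a regular inverse to $\mu$, which proves the claim.

**Step 3: the branches.** For $c$ of type $\mathbf Q$, the character $\chi_l$ depends only on the interval $J_a$ containing $l$. Such points are dense in $Y_1$. So $O$ misses $Y_1$ unless $K=J_\beta$ for some $\beta$.

If $K=J_\beta$, then $\mu(g,c',c'')$ has type $\mathbf Q$ exactly when $c'$ and $c''$ have types $\mathbf Q_{[s]\setminus\beta}$ and $\mathbf Q_\beta$. Taking closures, we see that near $y_K$ the variety $Y_1$ is $G\times Y_{\mathbf Q_{[s]\setminus\beta}}\times Y_{\mathbf Q_\beta}$.

The weights of $G$ are the factors of $V|_{z_j=0}$ whose two indices lie in different parts. The remaining factors form the Vandermonde products of $K'$ and $K''$. Also $\omega$ is the product of the corresponding polynomials for the two subtuples. Multiplying (3) by $\omega V|_{z_j=0}$ gives (2). ∎

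## 4. The formula on affine space

Consider the nested Hilbert scheme of chains $\xi_0\subset\dots\subset\xi_m\subset X$, where $\xi_l$ has length $l+1$. The ideal of $\xi_{l-1}$ in $\xi_l$ defines a line bundle $L_l$ and a point $x_l\in X$. We set $L_0=\mathcal O$ and $x_0=\xi_0$, and write $z_l=c_1(L_l)$. The pullback of $F^{[k]}$ has a filtration with quotients $L_l\otimes x_l^*F$.

Let $N^{\mathbf Q}(X)$ be the closure of the locus of chains of type $\mathbf Q$. It is irreducible or empty. On it, $x_l$ depends only on the interval $J_a$ containing $l$.

The general fibre of the proper map $\rho:N^{\mathbf Q}(X)\to\operatorname{Hilb}^{\mathbf Q}(X)$ consists of $\sigma(\mathbf Q)$ copies of a product of complete flag varieties, one for each level. On each copy, $\omega$ is the Euler class divided by the Euler characteristic. Hence
$$\rho_*(\omega\cap[N^{\mathbf Q}(X)])=\sigma(\mathbf Q)[\operatorname{Hilb}^{\mathbf Q}(X)].\tag{4}$$
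This is an identity of top-dimensional cycles, so it also holds equivariantly.

Let $\mathsf T=(\mathbb C^*)^n$ act on $\mathbb A^n$ with independent weights $\lambda_1,\dots,\lambda_n$, and put $p(z)=\prod_a(z+\lambda_a)$. Translation gives $N^{\mathbf Q}(\mathbb A^n)=\mathbb A^n\times N_0$, where $N_0$ is the locus $x_0=0$.

For a polynomial $\Psi(z_1,\dots,z_m)$, let $\Psi_\pi$ be obtained by setting $z_{\min J_\beta}=0$ for all $\beta\in\pi$. Put
$$G_\pi=p(0)^{1-|\pi|}\,\Psi_\pi\prod_{\beta\in\pi}\frac{R_\beta}{\prod_{l\in J'_\beta}p(z_l)}.$$

**Proposition 2.** $\displaystyle\int_{N_0}^{\mathsf T}\omega\Psi=\sum_\pi\operatorname{Res}G_\pi.$

*Proof.* **Step 1: a torus quotient.** Write points of $W\times E^n$ as $(c,u)$, with $u_a=\sum_lu_a^le_l$. Let $\mathcal U\subset Y_{\mathbf Q}\times E^n$ be the open set where $u_1,\dots,u_n$ generate $A_c$. Then $\mathcal U\to N_0$ is the principal $\mathsf B$-bundle of bases of $I_1$ adapted to the flag.

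Let $\mathcal V\subset W\times E^n$ be the open set where, for every $l$,
$$\text{some }u_a^l\ne0\quad\text{or some }c_{ij}^l\neq0\text{ with }i\le j<l.\tag{5}$$
If (5) fails for $l$, then $\langle1,e_1,\dots,e_{l-1}\rangle+I_{l+1}$ is a proper subalgebra containing all $u_a$. Thus $\mathcal U\subset\mathcal V$.

The torus $\mathsf S$ acts freely on $\mathcal V$. Define a tower of projective bundles of lines by $M_0=\mathrm{pt}$ and
$$M_l=\mathbb P\Big(\mathbb C^n\oplus\bigoplus_{1\le i\le j<l}L_i^{-1}L_j^{-1}\Big)\to M_{l-1},\qquad L_l=\mathcal O(1).$$
Then $M=\mathcal V/\mathsf S$ is the total space of $\bigoplus_{1\le i\le l\le m}L_i^{-1}$ over $M_m$, with fibre coordinates $c_{il}^l$. The subvariety
$$Z=\big((Y_{\mathbf Q}\times E^n)\cap\mathcal V\big)/\mathsf S\subset M$$
has class $[Y_{\mathbf Q}](z)$.

**Step 2: comparison of fixed points.** We claim that
$$\int^{\mathsf T}_{N_0}\omega\Psi=\int^{\mathsf T}_Z\omega V\Psi.\tag{6}$$
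At a $\mathsf T$-fixed point of $M$, let $\tau_l$ be the weight of $L_l$. Then $u_a^l\neq0$ implies $\tau_l=-\lambda_a$, and $c_{ij}^l\ne0$ implies $\tau_l=\tau_i+\tau_j$. By (5) and induction,
$$\tau_l=-\alpha(l)\cdot\lambda\quad\text{with }\alpha(l)\in\mathbb N^n\setminus\{0\}.$$
In particular $M^{\mathsf T}\subset M_m$. At a fixed point of $Z$, the algebra $A_c$ is $\mathbb N^n$-graded by $\deg e_l=\alpha(l)$, and the monomial $u^\alpha$ has degree $\alpha$.

Suppose $\alpha(1),\dots,\alpha(l-1)$ are distinct. We show by induction on $l$ that $u^{\alpha(l)}$ has nonzero $e_l$-coefficient. This is clear if some $u_a^l\ne0$. Otherwise $c_{ij}^l\neq0$ for some $i,j<l$, and $\alpha(l)=\alpha(i)+\alpha(j)$ differs from both $\alpha(i)$ and $\alpha(j)$. Modulo $I_{l+1}$, the monomials $u^{\alpha(i)}$ and $u^{\alpha(j)}$ are therefore multiples of $e_i$ and $e_j$, nonzero by induction. Their product $u^{\alpha(l)}$ has nonzero $e_l$-coefficient.

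The degrees $\alpha(l)$ are locally constant on $Z^{\mathsf T}$. There are two cases.

- *Some degree repeats.* Let $\alpha(l)=\alpha(i)$, with $i<l$, be the first repetition. The $e_i$- and $e_l$-coefficients of $u^{\alpha(l)}$ vanish nowhere on the fixed component. Their ratio is an equivariant isomorphism $L_i\cong L_l$. So $V$ restricts to zero, and the component contributes nothing.
- *All degrees are distinct.* Each $e_l$ is then a multiple of a monomial, so the point lies in $\mathcal U/\mathsf S$. These points correspond bijectively to the fixed points of $N_0$, which are chains of monomial ideals. The smooth map $\mathcal U/\mathsf S\to N_0$ has fibre $\mathsf B/\mathsf S$. Its relative tangent weights are $\tau_j-\tau_i$ for $i<j$, with product $V(\tau)\ne0$. So the contributions to the two sides of (6) agree.

This proves (6).

**Step 3: integration along one projective bundle.** Put
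$$D_l=p(z_l)\prod_{1\le i\le j<l}(z_l-z_i-z_j).$$
Call a rational function $H(z_1,\dots,z_l)$ *admissible* if $h=HD_1\cdots D_l$ is a Laurent polynomial over $\mathbb Q(\lambda)$. In that case put $\langle H\rangle_l=\int^{\mathsf T}_{M_l}h$. This makes sense because all $z_i$, and also all $z_i+z_j$, are invertible after localisation: their weights at fixed points are nonzero.

The normal bundle of $M_m$ in $M$ has Euler class $\prod_{i\le l}(-z_i)$. So (6) becomes
$$\int_{N_0}^{\mathsf T}\omega\Psi=\langle G_{\{[s]\}}\rangle_m.$$

Let $r_l^\infty$ and $r_l^0$ take the coefficient of $z_l^{-1}$ at $z_l=\infty$ and at $z_l=0$. If $H$ is admissible, so is $r_l^\infty H$, because $D_l$ is monic in $z_l$. If $r_l^0H$ is admissible too, then
$$\langle H\rangle_l=\langle r_l^\infty H\rangle_{l-1}-\langle r_l^0H\rangle_{l-1}.\tag{7}$$

To prove (7), work over the ring obtained from $\mathbb Q(\lambda)[z_1,\dots,z_{l-1}]$ by inverting $D_l|_{z_l=0}$. This ring maps to the localised Chow ring of $M_{l-1}$. Since $z_l$ is invertible modulo $D_l$, we can write $h=h_1+D_lh_2$, with $h_1$ a polynomial and $h_2$ a Laurent polynomial in $z_l$. By the projective bundle formula, the pushforward of $h$ is
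$$r_l^\infty(h_1/D_l)=(r_l^\infty-r_l^0)(h_1/D_l)=(r_l^\infty-r_l^0)(h/D_l),$$
which gives (7).

**Step 4: iteration.** Let $\Pi_l$ be the set of partitions in which every block $\beta$ not containing $1$ has $\min J_\beta>l$. Let $\operatorname{Res}_{>l}$ be the part of $\operatorname{Res}$ involving variables of index greater than $l$. For $\pi\in\Pi_l$, the function $\operatorname{Res}_{>l}G_\pi$ is admissible, by the form of the denominators of the $R_\beta$. We prove by descending induction that
$$\int_{N_0}^{\mathsf T}\omega\Psi=\sum_{\pi\in\Pi_l}\langle\operatorname{Res}_{>l}G_\pi\rangle_l.$$
The case $l=m$ is in Step 3.

For $\pi\in\Pi_l$, the variable $z_l$ belongs to the block containing $1$. Apply Lemma 1 to that block. It shows that $G_\pi$ has at most a simple pole along $z_l=0$, and that $-r_l^0G_\pi=\sum G_{\pi'}$. The sum is over the ways of splitting off from that block a new block $\beta$ with $\min J_\beta=l$. Every element of $\Pi_{l-1}\setminus\Pi_l$ arises exactly once.

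Moreover, $r_l^0$ commutes with $\operatorname{Res}_{>l}$, because the denominators expanded by $\operatorname{Res}_{>l}$ give series with coefficients polynomial in $z_l$. So (7) applies and completes the induction. The case $l=0$ is the proposition. ∎

## 5. Proof of Theorem A

**Step 1: toric varieties.** Let $X$ be toric and $F$ equivariant. For $x\in X^{\mathsf T}$, let $U_x\cong\mathbb A^n$ be the invariant chart, and let $p_x$ be its polynomial $p$.

A fixed point of $N^{\mathbf Q}(X)$ determines a map $\phi:[s]\to X^{\mathsf T}$ recording its supports. Near the fixed points with a given $\phi$, disjoint union identifies $N^{\mathbf Q}(X)$ with
$$\prod_xN^{\mathbf Q_{\phi^{-1}(x)}}(U_x),$$
and it preserves the bundles $L_l$. At these points the Chern roots of $F^{[k]}$ are $\theta+z_l$, where $l\in J_a$ and $\theta$ is a weight of $F_{\phi(a)}$.

Use (4), and apply Proposition 2 to each factor. The translation factor $\mathbb A^n$ contributes one more $1/p_x(0)$. We obtain a sum over maps $\phi$ together with partitions of the fibres of $\phi$. Equivalently, it is a sum over partitions $\pi$ of $[s]$ and maps $\pi\to X^{\mathsf T}$, with one factor $1/p_x(0)$ for each block placed at $x$. This is exactly the localisation formula for the right side of (1).

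The same proof works for polynomials in the Chern classes of several tautological bundles.

**Step 2: complete intersections.** Let $\mathrm{Alg}_k$ be the scheme of commutative unital algebra structures on $\mathbb C^k$. For a smooth variety $P$, the frame bundle of $\mathcal O^{[k]}$ on $\operatorname{Hilb}^k(P)$ parametrises such structures together with an embedding of the spectrum in $P$. By infinitesimal lifting, its map to $\mathrm{Alg}_k$ is smooth of relative dimension $k\dim P$ (cf. [P]).

Smooth pullback preserves closures and reducedness. So $\operatorname{Hilb}^{\mathbf Q}(P)$ is the scheme-theoretic pullback of a subvariety of $\mathrm{Alg}_k$ that does not depend on $P$.

Now let $P$ be smooth, projective and toric, and let $F$ and $\mathcal E$ be sums of line bundles on $P$. Let $X\subset P$ be the zero scheme of a transverse section of $\mathcal E$. The induced section of $\mathcal E^{[k]}$ cuts out $\operatorname{Hilb}^k(X)$. By the preceding paragraph, it cuts out $\operatorname{Hilb}^{\mathbf Q}(X)$ in $\operatorname{Hilb}^{\mathbf Q}(P)$ with reduced structure and expected codimension. By [F, §14.1],
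$$[\operatorname{Hilb}^{\mathbf Q}(X)]=c_{\rm top}(\mathcal E^{[k]})\cap[\operatorname{Hilb}^{\mathbf Q}(P)].$$
Apply Step 1 on $P$ to $\Phi(F^{[k]})c_{\rm top}(\mathcal E^{[k]})$. We have $c_{\rm top}(\mathcal E)=[X]$ and $p_P(z)|_X=p_X(z)\,c_{\rm top}(\mathcal E(z))$. The result is therefore (1) for $(X,F|_X)$.

**Step 3: the general case.** Fix $n$, $\mathbf Q$, $\Phi$ and the rank of $F$. Let $\nu(X,F)$ be the vector of Chern numbers, and let $\mathcal C$ be the rational span of all these vectors. We use two known results.

- For connected $X$, the left side of (1) is a fixed polynomial in $\nu(X,F)$ [R, Theorem 1.1].
- Products of projective spaces, equipped with sums of line bundles, span $\mathcal C$ [LP].

The right side of (1) is also a polynomial in $\nu(X,F)$, and the term of $\pi$ is homogeneous of degree $|\pi|$. Let $\mathcal Z\subset\mathcal C$ be the Zariski closure of the vectors of the connected pairs in Step 2. It suffices to prove that $\mathcal Z=\mathcal C$.

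Let $P,F$ be as in Step 2, with $\dim P=n+b$. For any divisors $H_1,\dots,H_b$, the adjunction formula defines formal Chern numbers of their complete intersection. These depend polynomially on the classes $H_i$. By Bertini's theorem they lie in $\mathcal Z$ when all $H_i$ are very ample. Hence they lie in $\mathcal Z$ for all $H_i$.

Take smooth projective toric $n$-folds $X_1,\dots,X_t$ with bundles $F_i=\bigoplus_jL_{ij}$. Embed $X_i$ in $X_1\times\dots\times X_t\times\mathbb P^t$, using fixed points in the other factors and the $i$-th coordinate point of $\mathbb P^t$. These copies are disjoint and invariant, and they have trivial normal bundles of a common rank $b$.

Let $P$ be the blow-up along their union, and let $F$ be the pullback of $\bigoplus_j\boxtimes_iL_{ij}$. The exceptional divisor is $H=\bigsqcup X_i\times\mathbb P^{b-1}$, and $\mathcal O(-H)|_H=\mathcal O(1)$. So the divisors $H,-H,\dots,-H$ give the vector $\sum_i\nu(X_i,F_i)$.

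Thus $\mathcal Z$ contains a semigroup spanning $\mathcal C$. Such a semigroup is Zariski dense. ∎

## 6. Proof of Theorem B

### 6.1. The error term

Let $\Sigma_{k,d}\subset\operatorname{Hilb}^k(\mathbb A^d)$ be the set of smoothable subschemes supported at the origin. The closure $\Gamma$ of the locus of curvilinear ones is a component, of dimension $(d-1)m$. For a subscheme $\xi$ containing the origin, let $\mathfrak M_\xi\subset\mathcal O_\xi$ be the ideal of the origin. These ideals form a vector bundle $\mathfrak M$ of rank $m$.

**Lemma 3.** *Every component of $\Sigma_{k,d}$ has dimension at least $(d-1)m$. Suppose $\dim\Sigma_{k,d}=(d-1)m$, and let $\Sigma_i$ be the components other than $\Gamma$. Then there are integers $\mu_i>0$ such that, for every symmetric polynomial $\Psi$,*
$$\operatorname{Res}\frac{z_1\cdots z_m\,(R_k-R_k^{\rm cu})\,\Psi}{\prod_{l=1}^m\prod_{a=1}^d(z_l+\lambda_a)}=(-1)^mm!\sum_i\mu_i\int^{\mathsf T}_{\Sigma_i}\Psi(\mathfrak M).\tag{8}$$

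The lower bound on dimensions is known; see [Ga, JK].

*Proof.* Let $H_0$ be the closure of the set of reduced subschemes containing the origin. It is irreducible of dimension $dm$. It contains $\Sigma_{k,d}$, because a smoothing can be translated, after a finite base change, so that one point stays at the origin.

The trace of multiplication defines an invariant section of $\mathfrak M^\vee$ on $H_0$. If $\xi$ is supported at the origin, then $\mathfrak M_\xi$ is nilpotent and the section vanishes. Otherwise $\mathfrak M_\xi$ contains an idempotent of positive trace. So the zero set is $\Sigma_{k,d}$, which gives the lower bound.

Under the dimension hypothesis, [F, §§7.1, 14.1] gives
$$c_m(\mathfrak M^\vee)\cap[H_0]=\mu_\Gamma[\Gamma]+\sum_i\mu_i[\Sigma_i]$$
with positive multiplicities. This holds equivariantly, since the localised Euler class is a top-dimensional cycle on $\Sigma_{k,d}$.

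Near the ideal $(y_1^k,y_2,\dots,y_d)$, the variety $H_0$ parametrises the ideals
$$(f(y_1),\,y_2-g_2(y_1),\dots,y_d-g_d(y_1)).$$
Here $f$ is monic of degree $k$, $\deg g_a<k$, and $f(0)=g_a(0)=0$. In the basis $y_1,\dots,y_1^m$ of $\mathfrak M$, the section consists of the first $m$ power sums of the roots of $f$. By Newton's identities, these generate the ideal of the $m$ free coefficients of $f$. Thus $\mu_\Gamma=1$.

For $\mathbf Q=(\mathbb C,\dots,\mathbb C)$, the map $N_0\to H_0$ is proper of degree $m!$. Apply Proposition 2 to $(-1)^mz_1\cdots z_m\Psi$. All terms with more than one block vanish, so
$$(-1)^m\operatorname{Res}\frac{z_1\cdots z_mR_k\Psi}{\prod_{l,a}(z_l+\lambda_a)}=m!\int_{H_0}^{\mathsf T}c_m(\mathfrak M^\vee)\Psi(\mathfrak M).$$
Proposition 2 for the single algebra $\mathbb C[t]/t^k$ gives
$$\operatorname{Res}\frac{C_k\Psi}{\prod_{l,a}(z_l+\lambda_a)}=\int_\Gamma^{\mathsf T}\Psi(\mathfrak M).\tag{9}$$
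Subtracting $m!$ times (9) proves (8). ∎

### 6.2. Smoothable punctual schemes of small length

**Lemma 4.**

(a) *$\Sigma_{k,d}=\Gamma$ if $k\le8$, if $d\le2$, or if $d=3$ and $k\le11$.*

(b) *$\Sigma_{9,4}$ has dimension $24$ and has a component different from $\Gamma$.*

*Proof.* The whole punctual Hilbert scheme equals $\Gamma$ for $d\le2$ [Bri], and for $d=3$, $k\le11$ [JK, Theorem 1.3].

Let $\mathcal A$ be a $GL(E)$-invariant constructible set of nilpotent algebra structures on $E$, all of embedding dimension $e\le d$. The corresponding locus in the punctual Hilbert scheme of $\mathbb A^d$ has dimension $\dim\mathcal A+dm-m^2$. Indeed, its frame bundle is an open subset of $\mathcal A\times E^d$ meeting every fibre. So its excess over $(d-1)m$ is independent of $d$. Smoothability is also independent of $d$, by §5, Step 2.

We may therefore work in $\mathbb A^e$ and compare dimensions with $(e-1)m$. For $e=2,3$ and $k\le9$, the cited theorems give a strict inequality. Assume now that $e\ge4$.

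By Macaulay duality, a subscheme of embedding dimension $e$ corresponds to a space $U$ of polynomials in $e$ variables. This space is closed under differentiation and contains all polynomials of degree at most one. Its leading forms of degree $i$ form a space $U_i$ of dimension $h(i)$. Put $\kappa=\binom{e+1}2$. We bound the number of parameters for each Hilbert function.

- **$h=(1,e,r)$.** The locus is the Grassmannian of spaces $U_2$, of dimension $r(\kappa-r)$.

- **$h=(1,e,r,1)$.** Choose a cubic with $t\le r$ essential variables, up to scale. Then choose $U_2$ containing its $t$ independent partials, and a quadratic term modulo $U_2$. The dimension is at most
$$\max_{1\le t\le r}\Big[t(e-t)+\tbinom{t+2}3-1+(r-t+1)(\kappa-r)\Big].$$

- **$h=(1,4,2,2)$.** A general cubic in $U_3$ is not a cube, since the Veronese variety contains no line. So it has two essential variables, and its partials span $U_2$. Hence all of $U_3$ involves only those two variables. The plane of variables, the pencil $U_3$ and the quadratic terms give at most $4+4+16=24$ parameters.

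In the remaining cases the top degree $j$ is at least $4$, and $h(j-1)=h(j)=1$. So the leading form of an element $f\in U$ of degree $j$ is a power $x^j$, which takes $3$ parameters. Complete $x$ to coordinates $x,y_1,y_2,y_3$. By subtracting $x$-derivatives of $f$, we may assume that $f$ contains no other pure power of $x$.

- **$h=(1,4,1,\dots,1)$.** Modulo polynomials of degree at most one, $\partial_{y_i}f=\sum_{a=2}^{j-2}b_{ia}\partial_x^af$. By descending induction on degree, the $b_{ia}$ determine all terms of $f$ of degree at least $3$. The quadratic term takes $9$ parameters. The total is at most $3+3(j-3)+9$.

- **$h=(1,4,2,1,1)$.** The space $U_2=\langle x^2,q\rangle$ takes $8$ parameters. Write $f=x^4+f_3+f_2$. Then $\partial_{y_i}f_3=a_ix^2+b_iq$, so $b_i\partial_{y_{i'}}q=b_{i'}\partial_{y_i}q$. Some $\partial_{y_i}q$ is nonzero, so $(b_i)$ has at most one free parameter and $f_3$ has at most $4$. The class of $f_2$ modulo $U_2$ takes $8$. The total is at most $23$.

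By Macaulay's bound, $h(i)=1$ with $i\ge1$ forces $h(i+1)\le1$. So apart from the single points $h=(1,e)$, the following table lists all cases with $e\ge4$, $k\le8$, and all cases with $e=4$, $k=9$.

| $(e,k)$ | $(e-1)m$ | $(h(2),h(3),\dots)$ and dimension bound |
|---|---|---|
| $(4,6)$ | 15 | (1): 9 |
| $(4,7)$ | 18 | (2): 16; (1,1): 12 |
| $(5,7)$ | 24 | (1): 14 |
| $(4,8)$ | 21 | (3): 21; (2,1): 19; (1,1,1): 15 |
| $(5,8)$ | 28 | (2): 26; (1,1): 18 |
| $(6,8)$ | 35 | (1): 20 |
| $(4,9)$ | 24 | (4): 24; (3,1): 24; (2,2): 24; (2,1,1): 23; (1,1,1,1): 18 |

For $k\le8$, the bound is smaller than $(e-1)m$ except when $h=(1,4,3)$. That locus is irreducible, and its general member is not smoothable [IE, CEVV]. Hence the non-curvilinear part of $\Sigma_{k,d}$ has dimension less than $(d-1)m$. The lower bound in Lemma 3 now gives (a).

The last row shows that $\dim\Sigma_{9,4}=24$. It remains to see that the $24$-dimensional Grassmannian of schemes with $h=(1,4,4)$ consists of smoothable schemes. We give a direct proof; see [GKS] for the components of the Hilbert scheme of nine points.

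The Grassmannian contains the ideal
$$I=(y_1,y_2)^2+(y_3,y_4)^2.$$
This defines a product of two smoothable planar schemes of length three, so it is smoothable. A homomorphism $I\to\mathcal O/I$ is determined by its restrictions to the two summands. Each restriction lies in a space of dimension $6\cdot3$, because $\operatorname{Hilb}^3(\mathbb A^2)$ is smooth of dimension $6$. So the tangent space at $I$ has dimension at most $36$, which is the dimension of the main component.

Thus $I$ is a smooth point of the Hilbert scheme and lies on no other component. The Grassmannian is irreducible and contains $I$, so it lies in the main component. This proves (b). ∎

### 6.3. Conclusion

**Part 1.** Take $d=n+1$ and set $\lambda_d=0$ in the polynomial identity (8). By Lemma 4(a), in the stated ranges
$$\operatorname{Res}\frac{(R_k-R_k^{\rm cu})\Psi}{\prod_lp(z_l)}=0\tag{10}$$
for every symmetric $\Psi$ and every monic $p$ of degree $n$. The class $\Phi(F_\pi)$ is symmetric in the variables of each block. So (10) allows us to replace the kernels in (1) one block at a time.

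**Part 2.** Take $k=9$, $d=4$ and $\lambda=0$ in (8). The line bundle $\det\mathfrak M$ is the Plücker bundle on the punctual Hilbert scheme, so it is ample. By Lemma 4(b),
$$\Delta:=\operatorname{Res}\frac{(R_9-R_9^{\rm cu})(z_1+\dots+z_8)^{24}}{(z_1\cdots z_8)^3}=8!\sum_i\mu_i\deg\Sigma_i>0.\tag{11}$$

On an abelian threefold, $p_X=z^3$. For $k=9$, only the one-block terms of the two formulas can differ, by (10). So $\int_{\operatorname{GHilb}^9(X)}c_1(L^{[9]})^{27}$ exceeds the curvilinear prediction by
$$\frac{9^3}{9!}\binom{27}3\,\Delta\cdot(L^3)>0.$$

Now fix any $X$ with $n\ge3$ and any $k\ge9$. Write $\Phi$ as a polynomial in $q_j=\operatorname{ch}_j$, $j\ge1$. The difference of the two right-hand sides is a polynomial function of $\operatorname{ch}(F)\in H^*(X,\mathbb Q)$. Suppose it vanishes for every vector bundle $F$. Their Chern characters form a semigroup, so the function vanishes on its rational span. In particular it vanishes at $1+t[\mathrm{pt}]$ for all $t\in\mathbb Q$.

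At this class, the term of $\pi$ has degree at most $|\pi|$ in $t$. By (10), only partitions having a block of size at least nine contribute to the difference. So the coefficient of $t^{k-8}$ comes from the partitions with one block of size nine and $k-9$ singletons. It equals
$$\binom k9\operatorname{Res}\frac{(R_9-R_9^{\rm cu})\,\Psi}{(z_1\cdots z_8)^n},\tag{12}$$
where, writing $\partial_j=\partial/\partial q_j$,
$$\Psi=\big(\mathcal D\,\partial_n^{k-9}\Phi\big)\Big|_{q_j=\sum_{l=1}^8z_l^j/j!},\qquad\mathcal D=9\,\partial_n+\sum_{j\ge1}q_j\,\partial_{n+j}.$$

Both $\mathcal D/9$ and $\partial_n$ are locally nilpotent derivations of $\mathbb Q[q_1,q_2,\dots]$ that send $q_n$ to $1$. Any such derivation $\partial$ is surjective, because
$$f=\partial\sum_{i\ge0}(-1)^i\frac{q_n^{i+1}}{(i+1)!}\,\partial^if.$$
So every symmetric polynomial $\Psi$ arises from some $\Phi$. Choose
$$\Psi=(z_1\cdots z_8)^{n-3}(z_1+\dots+z_8)^{24},$$
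for which $\Phi$ can be taken homogeneous of degree $nk$. Then (12) equals $\binom k9\Delta\neq0$, a contradiction.

**Part 3.** Suppose that for $k=9$ some choice of constants makes the formula valid in dimension $n$. By the density statement in §5, Step 3, it is then a polynomial identity in the Chern numbers. Its linear part is the one-block term. Let $\gamma$ be the constant multiplying that term. The argument of Part 2 gives
$$\operatorname{Res}\frac{(R_9-\gamma R_9^{\rm cu})\Psi}{(z_1\cdots z_8)^n}=0$$
for every symmetric $\Psi$.

Take $\Psi=(z_1\cdots z_8)^n$. By (10) in dimension one, $\operatorname{Res}R_9=\operatorname{Res}R_9^{\rm cu}$. By (9) with $d=1$, where $\Gamma$ is a point, this number is $8!$. Hence $\gamma=1$, which contradicts (11). ∎

Identity (8) explains the failure. The reduction in [B2, B3] keeps only the curvilinear component of the smoothable punctual locus. At length nine the algebras with Hilbert function $(1,4,4)$ form another component of the same dimension, and it contributes with positive multiplicity.
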